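\documentclass{amsart}
\usepackage{amsfonts, amsmath, amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\bdy}{\partial}
\newcommand{\td}{\widetilde}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pr}[1]{\langle#1\rangle}

\begin{document}
\title{Sharp bounds for the number of boundary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In \cite{BJR}, Bryant, Jaco and Rubinstein use annular-efficient triangulations to prove a finiteness theorem. If $M$ is a compact, orientable, irreducible, $\bdy$--irreducible, an-annular $3$--manifold, then the boundary curves of the essential surfaces $F\subset M$ with $\chi(F)\ge -n$ fall into finitely many isotopy classes, or slopes. Here we determine how large this finite number can be. Put $d=3g-3$ for $g\ge2$ and $d=1$ for $g=1$. Our main result, Theorem \ref{main}, is that a boundary component of genus $g$ carries at most
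\[ C_g\,n^{2d} \]
such slopes, where $C_g$ depends on $g$ and not on $M$, and that this order of growth is exact. For every large $n$, at least $c_g n^{2d}$ slopes occur in some hyperbolic manifold whose entire boundary is one surface of genus $g$. When the manifold is held fixed and its boundary is connected, the exponent is halved: by Theorem \ref{fixed} there are only $O(n^d)$ slopes.

Section 2 sets out conventions. In Section 3 we study how boundary curves meet one another. The new step is Theorem \ref{k-system}: a set of slopes on a surface of genus $g$ with pairwise intersection numbers at most $k$ has $O(k^d)$ elements. Such sets were studied in \cite{JMM}. The torus case is in \cite{Ag}; for a fixed surface of higher genus, the best earlier bound we know is exponential in $k$ \cite{Ao}.

In Section 4 we construct manifolds. We first show how to alter a triangulated space so that its normal surfaces become essential surfaces in a hyperbolic manifold with the same boundary. We then build triangulations in which prescribed curves bound small normal surfaces. Section 5 combines these steps. Given any finite set of slopes on a closed surface, there is one hyperbolic manifold in which all of them are boundary slopes, of surfaces whose Euler characteristics are bounded linearly by the lengths of the slopes (Theorem \ref{universal}). The counting theorems follow.

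Several earlier results bear on these questions. When $\bdy M$ is a torus, Hatcher \cite{Ha} proved finiteness with no restriction on Euler characteristic. Floyd \cite{Fl} extended his argument to higher genus, showing that boundary curves occupy at most half the dimensions of the space of measured laminations on $\bdy M$. Theorem \ref{fixed} combines that principle with a linear length estimate. Scharlemann and Wu \cite{SW} proved finiteness in simple manifolds for surfaces of bounded genus whose boundary curves are all parallel. The closest work on bounds independent of $M$ concerns the same kind of surface, of genus at most $h$, and allows immersions. Hass, Rubinstein and Wang \cite{HRW} give a bound quadratic in $h$ for hyperbolic manifolds bounded by a torus; see also \cite{Ag,LQW}. For boundary of higher genus, Hass, Wang and Zhou \cite{HWZ} give a bound exponential in $h$. Corollary \ref{genus} replaces the latter, for embedded surfaces, by a polynomial of the best possible degree. It also shows that the quadratic order in \cite{HRW} cannot be lowered, even for embedded surfaces.

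\section{Essential Surfaces and Normal Curves}
We use triangulations and normal surfaces as in \cite{JR}, so simplices need not be embedded unless the triangulation is called simplicial. The manifold $M$ is always compact, connected and oriented.

\subsection{Essential surfaces}
A properly embedded surface in $M$ is \emph{essential} if it is incompressible and $\bdy$--incompressible and has no closed or disk components. It may be disconnected or one-sided. We call $M$ \emph{admissible} if $\bdy M\ne\emptyset$, $M\neq\mathbb B^3$, and $M$ is irreducible, $\bdy$--irreducible and contains no essential annulus. If, in addition, every incompressible torus is parallel into $\bdy M$, then $M$ is \emph{simple}. By Thurston's theorem \cite{Th}, a simple manifold with its boundary tori removed has a hyperbolic metric of finite volume with totally geodesic boundary.

\begin{lem}\label{band}
Suppose $M$ is admissible and $A\subset M$ is a properly embedded M\"obius band, or a properly embedded annulus whose boundary curves are essential in $\bdy M$. Then each spanning arc $\delta$ of $A$ equals $E\cap A$ for some $\bdy$--compressing disk $E$ of $A$.
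\end{lem}
\begin{proof}
Such an annulus is incompressible, hence $\bdy$--compressible, and all of its spanning arcs are isotopic. Suppose $A$ is a M\"obius band. An orientable, irreducible manifold with boundary contains no projective plane, so $\bdy A$ is essential in $\bdy M$. The first case therefore applies to the frontier $A'$ of a regular neighborhood $V$ of $A$, with a spanning arc lying over $\delta$. The boundary of the resulting disk crosses the core of $A'$ once. That core winds twice around the solid torus $V$, so the disk lies outside $V$. Extend it through $V$ to $\delta$.
\end{proof}

Thus each component of an essential surface $F$ in an admissible manifold has negative Euler characteristic. The curves of $\bdy F$ are essential in $\bdy M$, and there are at most $3\abs{\chi(F)}$ of them.

\subsection{Normal curves and train tracks}
Let $S$ be a closed oriented surface without sphere components. A \emph{slope} is the isotopy class of an essential simple closed curve. A \emph{multicurve} is a disjoint union of such curves, possibly with parallel components, and $2\mu$ denotes two parallel copies of the multicurve $\mu$. We write $i(\cdot,\cdot)$ for geometric intersection number. Let $d(S)$ be the largest number of disjoint, distinct slopes on $S$. A component of genus $g$ contributes to $d(S)$ the number $d$ of the Introduction.

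Fix a metric on $S$ that is hyperbolic or flat on each component, and let $\ell(\mu)$ be the sum of the geodesic lengths of the components of $\mu$. We fix one metric for each genus, so a constant depending on a connected $S$ depends only on its genus. The letters $c,C$ denote positive constants that may change from line to line. For $S$ connected and $L$ large,
\begin{equation}\label{count}
cL^{2d}\le \#\{\text{slopes }\gamma:\ell(\gamma)\le L\}\le CL^{2d}.
\end{equation}
On a hyperbolic surface of genus $h\geq 1$ with one geodesic boundary curve, the same holds with exponent $6h-4$. See \cite{Ri,Mi}; on the torus one is counting primitive lattice points.

A normal multicurve in a triangulation of $S$ is \emph{taut} if, in the universal cover, each line of its preimage meets each edge at most once. Such a line meets each triangle in at most one arc.

Suppose $S$ is connected. A trivalent train track $\tau$ whose complementary regions are disks has a dual triangulation. A multicurve carried by $\tau$ is normal in this triangulation, and its edge weights are its branch weights. Number the sides of each triangle in their cyclic order so that the switch condition reads $x_3=x_1+x_2$. Let $W(\tau)$ be the space of real solutions of the switch conditions, and set
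\[ \omega(x,y)=\sum_{\text{triangles}}(x_1y_2-x_2y_1). \]
Up to sign, this is twice Thurston's symplectic form. There is a finite set of such tracks, which we call \emph{standard}, with the following properties.
\begin{enumerate}
\item[(T1)] Every multicurve is carried, after isotopy, by a standard track $\tau$. It is determined by its integral weight vector $x\in W(\tau)$, and $\abs{x}\le C\ell(x)$.
\item[(T2)] $W(\tau)$ has dimension $2d$, and $\omega$ is nondegenerate on it.
\item[(T3)] Multicurves carried by $\tau$ are taut in the dual triangulation.
\item[(T4)] $\abs{\omega(x,y)}\le 2\,i(x,y)$ for multicurves $x,y$ carried by $\tau$.
\end{enumerate}
On the torus, take the two tracks carrying the nonnegative and the nonpositive slopes. The weights are $(a,b,a+b)$ and all four properties are immediate. In higher genus, take trivalent completions of the standard tracks of \cite{PH}. For (T1) and (T2) see \cite[\S\S2.6, 3.1, 3.2]{PH}; the inequality holds because length is continuous, homogeneous and positive on nonzero measures. Property (T3) says that train paths in the universal cover are embedded \cite[\S1.5]{PH}. For (T4), recall that $\omega/2$ is a signed count of the crossings of representatives transverse to the ties. The complementary trigons have negative index, so a bigon between such representatives contains no trigon and can be removed along the ties. Hence the representatives may be taken in minimal position.

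\section{Intersections of boundary curves}
\subsection{Pairs of essential surfaces}
The estimate in Lemma \ref{intersect} comes from the parallel-arc argument of Gordon and Litherland \cite{GL} and Scharlemann and Wu \cite{SW}. We include a proof that covers one-sided surfaces.

\begin{lem}\label{disk}
Suppose $F\subset M$ is essential and $E\subset M$ is a disk transverse to $F$, whose boundary consists of the arc $E\cap\bdy M$ and an arc $\delta$ that is a component of $E\cap F$. Then $\delta$ cuts a disk from $F$.
\end{lem}
\begin{proof}
Suppose not, and choose $E$, for the given $\delta$, so that $E\cap F$ has fewest components. If there is a circle, then one innermost on $E$ bounds a disk $D\subset F$. Surgery on $E$ along an innermost disk in $D$ removes a component. If there is no circle but there is an arc other than $\delta$, then one outermost on $E$, on the side away from $\delta$, cuts a disk $D$ from $F$. This disk does not contain $\delta$. Surger $E$ along an outermost disk in $D$ and keep the piece containing $\delta$; again a component is removed. So $E\cap F=\delta$, contrary to $\bdy$--incompressibility.
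\end{proof}

\begin{lem}\label{intersect}
If $F$ and $F'$ are essential surfaces in an admissible manifold $M$, then $i(\bdy F,\bdy F')\le 18\,\chi(F)\chi(F')$.
\end{lem}
\begin{proof}
Make the surfaces transverse, with boundaries in minimal position. Using incompressibility and irreducibility, arrange that no circle of $F\cap F'$ bounds a disk in either surface. Since $\bdy M$ is incompressible, minimal position gives:
\begin{itemize}
\item[$(*)$] an arc in $\bdy F$ and an arc in $\bdy F'$ with the same two distinct endpoints are not homotopic in $M$ relative to those endpoints.
\end{itemize}
If an arc of $F\cap F'$ cut a disk from one surface, then by Lemma \ref{disk} it would cut a disk from the other, contradicting $(*)$. So the arcs are essential in both surfaces. They form at most $3\abs{\chi(F)}$ parallel families in $F$ and at most $3\abs{\chi(F')}$ in $F'$.

Suppose there are more than $9\chi(F)\chi(F')$ arcs. Then two of them cobound rectangles $R\subset F$ and $R'\subset F'$. Choose such a pair with $R$ containing fewest arcs. A third arc lying in both rectangles would give a better pair, so $A=R\cup R'$ is a properly embedded annulus or M\"obius band. If it is an annulus, its boundary curves are essential by $(*)$. Apply Lemma \ref{band} to a spanning arc $\delta$ inside $R$. Near $\delta$ the surfaces $A$ and $F$ coincide, so Lemma \ref{disk} shows that $\delta$ is inessential in $F$. But $\delta$ is parallel to an essential arc. Hence there are at most $9\chi(F)\chi(F')$ arcs, each with two endpoints.
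\end{proof}

\subsection{Compatible normal surfaces}
The next two lemmas put the arguments of Hatcher \cite{Ha} and Floyd \cite{Fl} in normal coordinates. Compare \cite{JS} for torus boundary, and the symplectic relations of \cite{NZ}.

\begin{lem}\label{normalize}
Suppose $\T$ is a triangulation of an admissible manifold $M$ and $F$ is an essential surface whose boundary is normal and taut. Then $F$ is isotopic to a normal surface, keeping $\bdy F$ fixed.
\end{lem}
\begin{proof}
Keeping $\bdy F$ fixed, minimize first the number of points of $F$ on edges and then the number of curves in which $F$ meets faces. The usual innermost disk arguments do not move $\bdy F$, and they show that $F$ meets faces in arcs and tetrahedra in disks. If one of these disks is not normal, then some tetrahedron contains a disk $E$ with $\bdy E=\alpha\cup\beta$, where $\alpha=E\cap F$, the arc $\beta$ lies in an edge $e$, and $E\setminus\beta$ is interior to the tetrahedron. If $e$ is an interior edge, an isotopy across $E$ lowers the weight. If $e\subset\bdy M$, then $\alpha$ is parallel in $F$ to an arc of $\bdy F$. This arc is homotopic to $\beta$ relative to endpoints in $M$, and hence in $\bdy M$. That contradicts tautness.
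\end{proof}

Let $\tau$ consist of one standard track on each component of $\bdy M$, and let $(W(\tau),\omega)$ be the direct sum over the components. The triangulation dual to $\tau$ extends to a triangulation $\T_\tau$ of $M$. Indeed, any two triangulations of $\bdy M$ differ by Pachner moves, and each move is effected by attaching a tetrahedron to the boundary.

\begin{lem}\label{isotropic}
Suppose two normal surfaces in $\T_\tau$ together use at most one quadrilateral type in each tetrahedron, and their boundaries have weights $x,y\in W(\tau)$. Then $\omega(x,y)=0$.
\end{lem}
\begin{proof}
Let $x,y$ also denote the weights of the surfaces on all edges. For an oriented triangle $t$ with cyclically numbered sides, put
\[ \Omega_t(x,y)=\sum_{j\in\mathbb Z/3}(x_jy_{j+1}-x_{j+1}y_j). \]
For a tetrahedron $\Delta$, let $\Omega_\Delta$ be the sum of $\Omega_t$ over its oriented faces. If $x$ is the weight vector of the normal triangle at a vertex $v$, then each face at $v$ contributes the $y$--weight of the side leaving $v$ minus that of the side entering $v$. These contributions cancel. So normal triangles lie in the kernel of the alternating form $\Omega_\Delta$. As only one quadrilateral type is present, $\Omega_\Delta(x,y)=0$ for the given surfaces. Now sum over the tetrahedra. Interior faces cancel, and on a boundary face the switch condition gives $\Omega_t(x,y)=-(x_1y_2-x_2y_1)$.
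\end{proof}

\subsection{Curves with bounded intersection numbers}
In this subsection $S$ is connected and $d=d(S)$.

\begin{thm}\label{k-system}
Suppose $k\ge1$ and $\Gamma$ is a set of slopes on $S$ with $i(\alpha,\beta)\le k$ for all $\alpha,\beta\in\Gamma$. Then $\abs\Gamma\le Ck^{d}$, where $C$ depends only on $S$.
\end{thm}

The exponent is sharp, by \eqref{count} and the inequality $i(\alpha,\beta)\le C\ell(\alpha)\ell(\beta)$. The proof needs two lemmas. The first uses the surgery familiar from subsurface projections \cite{MM}.

\begin{lem}\label{short}
Let $\mathcal M$ be a nonempty family of nonempty multicurves on $S$, and let $\Gamma$ be the set of their components. Suppose each $\mu\in\mathcal M$ is assigned a number $p(\mu)$ no smaller than its number of components. For a curve $\beta$, put
\[ \kappa(\beta)=\sup_{\mu\in\mathcal M} i(\beta,\mu)/p(\mu), \]
and suppose $\kappa$ is finite on $\Gamma$. Then there are a homeomorphism $\phi$ of $S$ and a curve $\gamma_0\in\Gamma$ such that
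\[ \ell(\phi(\mu))\le C(1+\kappa(\gamma_0))\,p(\mu)\quad\text{for all }\mu\in\mathcal M, \]
where $C$ depends only on $S$.
\end{lem}
\begin{proof}
We first construct a system $P$ of $d$ disjoint, distinct slopes, starting with any curve of $\Gamma$. Suppose fewer than $d$ have been chosen. Make all curves geodesic, and let $Y$ be a complementary piece that is not a pair of pants. If a curve of $\Gamma$ lies in the interior of $Y$, add it to $P$. If no curve of $\Gamma$ meets the interior of $Y$, add any nonperipheral essential curve in $Y$; it has $\kappa=0$. Otherwise some $\gamma\in\Gamma$ meets $Y$ in an essential arc. Take a regular neighborhood in $Y$ of this arc together with the boundary curves it meets. Since $Y$ is not a pair of pants, some frontier curve $\beta$ is essential and nonperipheral in $Y$. It runs at most twice along the arc and at most once along each boundary curve of $Y$, so
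\[ \kappa(\beta)\le2\kappa(\gamma)+2\sum_{\alpha\in P}\kappa(\alpha). \]
Add $\beta$ to $P$.

Next, for each $\alpha\in P$ we choose a curve $\alpha^*$ crossing it. If some curve of $\Gamma$ crosses $\alpha$, take that one. Otherwise choose $\alpha^*$ disjoint from $P\setminus\alpha$ and crossing $\alpha$ as few times as possible, which is once or twice. In this case $\mu\in\mathcal M$ meets the pieces adjacent to $\alpha$ in copies of curves of $P$ and in at most $i(P,\mu)$ arcs, none ending on $\alpha$. In standard position each arc meets $\alpha^*$ at most twice. Hence $i(\alpha^*,\mu)\le2p(\mu)+2i(P,\mu)$.

Let $\gamma_0$ maximize $\kappa$ among the at most $2d$ curves of $\Gamma$ that were used. Then all of the curves $\alpha,\alpha^*$ satisfy $\kappa\le C(1+\kappa(\gamma_0))$. Every slope crosses one of them, so the union $U$ of their geodesic representatives cuts $S$ into disks. Each $\mu$ has a representative that avoids the vertices of $U$ and crosses $U$ at most $C(1+\kappa(\gamma_0))p(\mu)$ times.

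Delete edges of $U$ to obtain a graph $H$ without vertices of valence one whose complement is a single open disk. Ignoring vertices of valence two, $H$ has at most $6g-3$ edges, where $g$ is the genus of $S$. So a homeomorphism $\phi$ takes $H$ to one of finitely many fixed graphs. A curve crossing one of these graphs $m$ times is homotopic to a concatenation of $m$ paths from a fixed finite list, and so has geodesic length at most $Cm$.
\end{proof}

The second lemma is an instance of the maximal simplex argument from the geometry of numbers.

\begin{lem}\label{lattice}
Let $\omega$ be a nondegenerate, integral, alternating form on $\mathbb Z^{2d}$. Suppose the finite set $X\subset\mathbb Z^{2d}$ spans $\mathbb R^{2d}$ and $\abs{\omega(x,y)}\le K$ for all $x,y\in X$. Then $\abs X\le 9^d(2d)^{d/2}K^d$.
\end{lem}
\begin{proof}
Choose $v_1,\dots,v_{2d}\in X$ to maximize $D=\abs{\det(v_1,\dots,v_{2d})}$. The determinant of $\omega$ is a nonzero integer, so Hadamard's inequality gives
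\[ D^2\le\abs{\det(\omega(v_j,v_k))}\le(2dK^2)^d. \]
By Cramer's rule and maximality, each $x\in X$ equals $\sum t_jv_j$ with all $\abs{t_j}\le1$. The $v_j$ generate a sublattice of index $D$, and each of its cosets contains at most $3^{2d}$ points of this form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{k-system}]
Apply Lemma \ref{short} with $\mathcal M=\Gamma$ and $p=1$. After a homeomorphism, every curve of $\Gamma$ has length at most $Ck$. For a standard track $\tau$, let $X$ consist of the weight vectors of the curves of $\Gamma$ carried by $\tau$, together with a fixed basis of the integer lattice of $W(\tau)$. Then $\abs{\omega(x,y)}\le Ck$ on $X$. This follows from (T4) when both vectors come from $\Gamma$, and from the bound $\abs x\le Ck$ of (T1) when one is a basis vector. By (T2) and Lemma \ref{lattice}, $\abs X\le Ck^d$. Now sum over the standard tracks.
\end{proof}

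\section{Fillings of triangulated surfaces}
In this section $S$ may be disconnected, and it has a fixed simplicial triangulation.

\begin{defn}
A \emph{filling} of $S$ consists of finitely many oriented tetrahedra and a division into pairs of all their faces together with all triangles of $S\times\{1\}\subset S\times[0,1]$. Paired triangles are identified by affine maps that reverse the boundary orientations. A \emph{normal surface} in the filling consists of disjoint normal disks in the tetrahedra and a product $\nu\times[0,1]$, where $\nu$ is a normal multicurve, such that the arcs in paired triangles match. Its \emph{boundary} is $\nu$. Its \emph{size} is the number of its normal disks plus the number $\|\nu\|$ of normal arcs of $\nu$.
\end{defn}

Away from the vertices, the identification space is an oriented $3$--manifold with boundary $S=S\times\{0\}$. We impose no condition on its topology or on its vertex links.

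\subsection{Making normal surfaces essential}
The following construction is a relative, three-dimensional variant of hyperbolization of polyhedra \cite{Gr,DJ}. Injectivity is proved by means of locally injective maps of trees, as in \cite{St}.

We need a theorem of Myers \cite[Theorem 1.1]{My}: in a compact, connected, orientable $3$--manifold, a nonempty proper $1$--manifold meeting each boundary sphere in at least two points is homotopic, relative to its endpoints, to one with simple exterior. Apply this to $S^3$ with several open balls removed, using $g_j$ arcs with both ends on the $j$th sphere. With Thurston's theorem, it shows that any closed orientable surface whose components have genus $g_j\geq2$ is the totally geodesic boundary of a compact, connected, orientable hyperbolic $3$--manifold.

\begin{thm}\label{realize}
For each filling of $S$ there is a simple manifold $M$ with $\bdy M=S$ and the following property. If a nonempty taut multicurve $\nu$ bounds a normal surface of size $s$ in the filling, then $\nu$ bounds an essential surface $F\subset M$ with $\abs{\chi(F)}\le13s$. Furthermore, each component of $F$ is essential, and so is the frontier of its regular neighborhood.
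\end{thm}
\begin{proof}
\emph{Construction.} Remove small open neighborhoods of the vertices from the identification space. What remains of each edge $e$ has a neighborhood $D^2\times I$. Let $X$ be the closure of the complement of these neighborhoods. Let $\Sigma$ be the surface of genus two with one boundary curve, and form $Y$ from $X$ by attaching $\Sigma\times I$ along $\bdy\Sigma\times I$ in place of each $D^2\times I$.

The surface $B=\bdy Y\setminus S$ is obtained from the vertex links by replacing disks with copies of $\Sigma$, at least one in each link. Its components therefore have genus at least two. Choose a compact, connected hyperbolic manifold $Q$ with totally geodesic boundary homeomorphic to $B$, and put $M=Y\cup_BQ$, respecting orientations.

The given normal surface meets each $D^2\times I$ in disks $D^2\times\{u\}$. Replacing these by $\Sigma\times\{u\}$ gives a properly embedded surface $F\subset Y$ with boundary $\nu$.

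\emph{Dual complexes.} The manifold $X$ is made from $S\times[0,1]$ and balls by gluing along disks. It is irreducible, and it deformation retracts to the union $Z_0$ of $S$ and the dual graph of the filling. The dual graph has a vertex in each tetrahedron and an edge for each pair of triangles, and it meets $S$ in the barycenters of the triangles of $S$. The meridian of $e$ retracts to a closed path $w_e$ made of edges of the dual graph and edges of the dual cell structure of $S$. So $Y$ is homotopy equivalent to the complex $Z$ obtained by attaching a copy of $\Sigma$ to $Z_0$ along each $w_e$.

A tilde will denote the universal cover of a component, and a \emph{plane} is a component of the preimage of $S$. Collapsing each plane of $\td Z_0$ to a point gives a tree $T$. The path $w_e$ enters and leaves a tetrahedron through different faces, and it enters and leaves $S$ at different barycenters. Its lifts therefore do not backtrack in $T$, so $w_e$ has infinite order. Consequently $Y$ is irreducible, and $\td Z$ is a tree of spaces whose vertex spaces are copies of $\td Z_0$ and $\td\Sigma$.

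Let $G$ be a component of $F$ or of $B$. In the same way, $G$ is homotopy equivalent to a complex $G'$ obtained by attaching copies of $\Sigma$ to a connected complex $G_0$. This complex has a vertex for each normal disk and for each normal arc in $S\times\{1\}$, an edge for each matched pair of arcs, and some \emph{feet} mapping to $S$. For $G\subset F$, the feet are the curves of $\bdy G$, viewed as paths in the dual cell structure of $S$. For $G\subset B$, they are dual $2$--cells of vertices of $S$. The inclusion of $G$ in $Y$ corresponds to a cellular map $G'\to Z$ that takes copies of $\Sigma$ identically to copies of $\Sigma$.

For $F$, the complexes $G_0$ form a graph with $s$ vertices, each of valence at most four, and at most $4s$ copies of $\Sigma$ are attached. Hence $\chi(F)\ge-s-3\cdot4s=-13s$.

\emph{Claim. A lift $\td G'\to\td Z$ is injective, and it takes distinct lifted feet into distinct planes.}

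Each lifted foot maps injectively to a plane. For $F$ this is tautness, and for $B$ it holds because the triangulation of $S$ is simplicial. Collapsing the lifted feet of $\td G_0$ gives a tree, which maps to $T$. This map is locally injective at the vertex of a normal disk, because the disk has at most one side in each face of its tetrahedron. It is locally injective at a collapsed foot, because exactly one edge leaves the foot at each of its vertices, and these vertices go to distinct barycenters. A locally injective map of trees is injective. So $\td G_0\to\td Z_0$ is injective and takes distinct feet into distinct planes.

Now $\td G'$ is a tree of copies of $\td G_0$ and $\td\Sigma$, and its underlying tree maps to that of $\td Z$. This map is locally bijective at the $\td\Sigma$--vertices. Suppose two copies of $\td\Sigma$ attached to one copy of $\td G_0$ have the same image. Choose an edge $\varepsilon$ of the lifted dual graph on the attaching line of that image. Three sheets are attached along $\varepsilon$, one for each side of the triangle dual to $\varepsilon$. By the previous paragraph, only one edge of $\td G_0$ lies over $\varepsilon$. Two sheets are attached along that edge, one for each end of a normal arc. These ends lie on different sides of the triangle, so the two sheets have different images. Hence the two copies of $\td\Sigma$ coincide. The map of underlying trees is thus locally injective, hence injective, and the Claim follows.

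\emph{The manifold $M$ is simple.} By the Claim, $B$ is $\pi_1$--injective in $Y$, as it is in $Q$. So $M$ is irreducible, $S$ is incompressible, and $\td M$ is a tree of copies of $\td Y$ and $\td Q$.

Both $\Sigma$ and $Q$ are compact and hyperbolic with geodesic boundary. Two boundary components of $\td\Sigma$, or of $\td Q$, have a unique common perpendicular, so no nontrivial covering transformation preserves both. It follows that a nontrivial element of $\pi_1(M)$ preserves at most one copy of $\td Y$, and within it at most one copy of $\td X$. Since edges of $T$ have trivial stabilizers, the element preserves at most one plane.

The two boundary lines of a lift of an incompressible annulus therefore lie in the same plane. A spanning arc is then homotopic into $\bdy M$, and the annulus is $\bdy$--compressible by the relative form of the loop theorem.

When $\mathbb Z^2$ acts on a tree without inversions, either it fixes a vertex or some nontrivial element fixes a line pointwise. The latter has just been excluded for each of our three trees. Neither $\pi_1(Q)$ nor $\pi_1(\Sigma)$ contains $\mathbb Z^2$. So a subgroup $\mathbb Z^2$ of $\pi_1(M)$ preserves a copy of $\td Y$, then a copy of $\td X$, and finally a plane. An incompressible torus is therefore homotopic into $\bdy M$, and hence parallel into $\bdy M$ \cite{Wa}.

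\emph{The surface $F$ is essential.} Every component of $F$ contains a copy of $\Sigma$ and has negative Euler characteristic, so we may discard the closed components. By the Claim, each remaining component $G$ is $\pi_1$--injective in $M$. Suppose a path in $G$ with ends in $\bdy G$ is homotopic into $\bdy M$ relative to its ends. Then a lift has both ends in one plane. By the Claim both ends are on one boundary line of $\td G$, so the path is homotopic in $G$ into $\bdy G$. These two properties show that $G$ is incompressible and $\bdy$--incompressible, and they pass to the frontier of a regular neighborhood of $G$.
\end{proof}

\subsection{Prescribing the boundary curves}
Lemma \ref{isotropic} restricts the boundaries of surfaces that use the same quadrilateral types. Once different types are allowed, any finite set of doubled multicurves can occur, and the surfaces can be kept small.

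\begin{thm}\label{fill}
There is an absolute constant $C$ with the following property. For any finite set $\N$ of normal multicurves on $S$, there is a filling of $S$ in which $2\nu$ bounds a normal surface of size at most $C\|\nu\|$, for every $\nu\in\N$.
\end{thm}

We solve the matching equations for all $\nu\in\N$ at once. A \emph{label} is a function from $\N$ to the nonnegative integers. Inequalities between labels are pointwise, and $O(w)$ means at most an absolute constant times the label $w$. Write $[a,b,c]$ for an oriented triangle whose corners carry the labels $a,b,c$ in cyclic order. Let $\mathcal G$ be the abelian group generated by these symbols, subject to
\[ [a,b,c]=[b,c,a]=-[a,c,b]. \]
It is a direct sum with one summand for each unoriented labelled triangle. The summand is $\mathbb Z/2$ if the triangle has an orientation-reversing symmetry, and $\mathbb Z$ otherwise. Hence \emph{a list of labelled triangles with sum zero in $\mathcal G$ can be paired off by maps that reverse orientation and preserve labels.}

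A \emph{labelled tetrahedron} has vertices $0,1,2,3$, labels $t_0,\dots,t_3$ for its normal triangles, and labels $q,r,s$ for the quadrilaterals $01|23$, $02|13$, $03|12$. We require $q,r,s$ to have pairwise disjoint supports. Its \emph{cost} is the sum of the seven labels. Counting normal arcs in the oriented faces $(123)$, $(032)$, $(301)$, $(210)$ gives its \emph{boundary},
\begin{multline}\label{tet}
[t_1+q,t_2+r,t_3+s]+[t_0+q,t_3+r,t_2+s]\\
+[t_3+q,t_0+r,t_1+s]+[t_2+q,t_1+r,t_0+s].
\end{multline}
Reversing the orientation of the tetrahedron negates its boundary. For $u,v\in\mathcal G$, we say $u\equiv v$ \emph{at cost $w$} if $u-v$ is a sum of boundaries of labelled tetrahedra of total cost at most $w$. Costs add when congruences are added or composed.

Put $\pr{a,b}=[a,b,0]$. Then $\pr{b,a}=-\pr{a,b}$, and in particular $2\pr{a,a}=0$.

\begin{lem}\label{relations}
Each of the following holds at a cost bounded by an absolute constant times the sum of those labels $a,b,c$ that appear in it.
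\begin{enumerate}
\item[(i)] $[a,b,c]\equiv\pr{a,b}+\pr{b,c}+\pr{c,a}$.
\item[(ii)] $4\pr{a,b}\equiv0$, if $a$ and $b$ have disjoint supports.
\item[(iii)] $2\pr{a+b,c}\equiv2\pr{a,c}+2\pr{b,c}$, and likewise in the second variable.
\item[(iv)] $\pr{2a,2b}\equiv4\pr{a,b}+\pr{a,a}+\pr{b,b}+\pr{a+b,a+b}$.
\end{enumerate}
\end{lem}
\begin{proof}
We use \eqref{tet}, with unspecified labels equal to zero. For (i) take $(t_1,t_2,t_3)=(a,b,c)$. For (ii) take $(q,r)=(a,b)$. The choice $(t_1,q,t_2)=(a,b,c)$ has boundary
\[ D(a,b,c)=\pr{a,b}+\pr{a+b,c}-\pr{b,c}-\pr{a,b+c}. \]
Up to sign this is the boundary formula of the bar complex, and the usual subdivision of a prism gives (iii):
\[ D(a,b,c)-D(a,c,b)+D(c,a,b)=2\pr{a+b,c}-2\pr{a,c}-2\pr{b,c}. \]
Additivity in the second variable follows by antisymmetry. Expanding again,
\begin{multline*}
D(a,a,2b)-D(a,b,b)-D(a,a+b,b)+D(a+b,a,b)\\
=\pr{2a,2b}+\pr{a,a}+\pr{b,b}-\pr{a+b,a+b}-2\pr{a,b}-2\pr{a,a+b}.
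\end{multline*}
By (iii), $2\pr{a,a+b}\equiv2\pr{a,b}$. Since $\pr{x,x}=-\pr{x,x}$, this proves (iv).
\end{proof}

The next lemma removes the hypothesis from (ii) by a version of the Euclidean algorithm.

\begin{lem}\label{euclid}
For all labels $a$ and $b$, we have $4\pr{a,b}\equiv0$ at cost $O(a+b)$.
\end{lem}
\begin{proof}
Write $\{a,b\}=4\pr{a,b}$. We show that there are an absolute constant $C_1$ and finitely many pairs of labels $(a_j,b_j)$ such that
\begin{equation}\label{step}
\{a,b\}\equiv\sum_j\{a_j,b_j\}\ \text{ at cost }C_1(a+b),\qquad
\sum_j(a_j+b_j)\le\tfrac89(a+b).
\end{equation}
Partition $\N$ into the five sets on which, respectively,
\[ ab=0,\qquad 0<b\le a\le8b,\qquad 0<8b<a,\qquad 0<a<b\le8a,\qquad 0<8a<b. \]
Write $a$ and $b$ as sums of their restrictions to these sets, extended by zero, and expand $\{a,b\}$ by (iii). The cross terms and the term from the first set are removed by (ii). All of this costs $O(a+b)$. By antisymmetry, it remains to prove \eqref{step} when $a$ and $b$ are both supported on the second set, or both on the third.

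On the second set, $\{a,b\}\equiv\{a-b,b\}+\{b,b\}=\{a-b,b\}$. The new labels have sum $a\le\frac89(a+b)$.

On the third set, write $a=2a'+\epsilon$, where the label $\epsilon$ takes values in $\{0,1\}$. Then
\[ \{a,b\}\equiv2\{a',b\}+\{\epsilon,b\}\equiv\{a',2b\}+\{\epsilon,b\}. \]
Since $\epsilon\le b$ and $8b\le a$, the new labels have sum
\[ a'+\epsilon+3b\le\tfrac12(a+7b)\le\tfrac89(a+b). \]
This proves \eqref{step}.

We now show by induction on $\max_{\N}(a+b)$ that $\{a,b\}\equiv0$ at cost $9C_1(a+b)$. If the maximum is zero, then $\{a,b\}=0$. Otherwise each pair in \eqref{step} has a smaller maximum, and the total cost is at most $C_1(a+b)+9C_1\cdot\frac89(a+b)=9C_1(a+b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fill}]
For an oriented triangle $t$ of $S\times\{1\}$, let the labels $a_t,b_t,c_t$ record the numbers of arcs of each $\nu$ at its three corners. Put $u=\sum_t[2a_t,2b_t,2c_t]$. Apply (i), then (iv), then Lemma \ref{euclid}. Each of $\pr{a_t,a_t}$, $\pr{b_t,b_t}$, $\pr{c_t,c_t}$ appears twice and drops out, leaving
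\[ u\equiv\sum_t\bigl(\pr{a_t+b_t,a_t+b_t}+\pr{b_t+c_t,b_t+c_t}+\pr{c_t+a_t,c_t+a_t}\bigr). \]
The cost is $O(\sum_t(a_t+b_t+c_t))$, whose value at $\nu$ is $O(\|\nu\|)$. The labels on the right are the edge weights $x_e$ of the multicurves, and each edge $e$ lies in two triangles. So the right side is $\sum_e2\pr{x_e,x_e}=0$.

Thus there are labelled tetrahedra, of the stated total cost, whose boundaries sum to $-u$. Their faces and the labelled triangles of $S\times\{1\}$ can be paired off, which defines a filling. Evaluate all labels at $\nu$. We obtain normal coordinates that satisfy the matching equations and use at most one quadrilateral type in each tetrahedron. They define a normal surface with boundary $2\nu$ and size $O(\|\nu\|)$.
\end{proof}

\section{Counting boundary slopes}
We begin with the existence theorem that supplies the lower bounds.

\begin{thm}\label{universal}
Let $S$ be a closed oriented surface without sphere components. There is a constant $C$, depending only on $S$, with the following property. For any finite set $\N$ of nonempty multicurves on $S$, there is a simple manifold $M$ with $\bdy M=S$ in which, for each $\mu\in\N$, the multicurve $2\mu$ bounds an essential surface $F_\mu$ with $\abs{\chi(F_\mu)}\le C\ell(\mu)$.
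\end{thm}
\begin{proof}
Fix a simplicial triangulation of $S$ with geodesic edges. On the hyperbolic components, choose the vertices off the countably many closed geodesics. On flat components, use straight representatives that miss the vertices. Then geodesic representatives, with nearby parallel copies for repeated components, are normal and taut. A geodesic segment of length at most one meets boundedly many triangles in the universal cover, and closed geodesics have length bounded below. Hence $\|\mu\|\le C\ell(\mu)$. Now apply Theorem \ref{fill} and then Theorem \ref{realize}.
\end{proof}

For a component $S$ of $\bdy M$, let $\sigma(M,S,n)$ be the number of slopes on $S$ represented by a boundary curve of an essential surface $F\subset M$ with $\chi(F)\ge-n$.

\begin{thm}\label{main}
Let $g\ge1$ and $d=\max\{1,3g-3\}$. There are positive constants $c_g$ and $C_g$, depending only on $g$, such that the following hold.
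\begin{enumerate}
\item[(i)] If $M$ is a compact, orientable, irreducible, $\bdy$--irreducible, an-annular $3$--manifold and $S$ is a component of $\bdy M$ of genus $g$, then
\[ \sigma(M,S,n)\le C_g\,n^{2d}\quad\text{for all }n\ge1. \]
\item[(ii)] For every sufficiently large $n$, there is a simple manifold $M_n$ whose boundary $S$ is connected of genus $g$ and for which
\[ \sigma(M_n,S,n)\ge c_g\,n^{2d}. \]
This many slopes are realized by connected, orientable surfaces with at most four boundary curves, all parallel.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{intersect}, any two of the slopes counted in (i) have intersection number at most $18n^2$. Theorem \ref{k-system} bounds their number by $C(18n^2)^d$.

For (ii), let $C$ be the constant of Theorem \ref{universal}, and apply that theorem to the set of all slopes $\gamma$ with $\ell(\gamma)\le n/(2C)$. By \eqref{count} there are at least $c_gn^{2d}$ of them. Take a component of $F_\gamma$, and if it is one-sided, replace it by the frontier of its regular neighborhood. The result is essential by Theorem \ref{realize}. It is connected and orientable, has $\chi\ge-n$, and has at most four boundary curves, all of slope $\gamma$.
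\end{proof}

The same exponent governs the count by genus considered in \cite{HRW,HWZ,SW}.

\begin{cor}\label{genus}
Suppose $M$ is admissible and $S$ is a component of $\bdy M$ of genus $g$. Consider the slopes $\gamma$ on $S$ for which some connected, orientable, essential surface of genus at most $h$ has all its boundary curves of slope $\gamma$. There are at most $C(h+1)^{2d}$ of them. For each large $h$, there is a simple manifold with boundary $S$ having at least $ch^{2d}$ of them. The constants depend only on $g$.
\end{cor}
\begin{proof}
Such a surface with $m$ boundary curves has $\abs\chi\le(2h+1)m$. For two such surfaces, Lemma \ref{intersect} gives $mm'\,i(\gamma,\gamma')\le18(2h+1)^2mm'$, so Theorem \ref{k-system} applies with $k=18(2h+1)^2$. For the lower bound, take $n=2h-1$ in Theorem \ref{main}(ii).
\end{proof}

We now hold the manifold fixed and count entire boundaries, with multiplicities.

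\begin{thm}\label{fixed}
Suppose $M$ is admissible. There is a constant $C_M$ such that, for $n\geq1$, the essential surfaces $F\subset M$ with $\chi(F)\ge-n$ have at most $C_Mn^{d(\bdy M)}$ distinct boundaries $\bdy F$, up to isotopy. In particular, if $\bdy M$ is connected of genus $g\ge2$, then $\sigma(M,\bdy M,n)=O(n^{3g-3})$.
\end{thm}
\begin{proof}
For a component $S$ of $\bdy M$, let $\mathcal M$ be the family of nonempty multicurves $\bdy F\cap S$ with $F$ essential. Let $p(\mu)$ be the least value of $3\abs{\chi(F)}$ among the surfaces giving $\mu$. If $\gamma$ is a boundary curve of an essential surface $F'$, then $\kappa(\gamma)\le6\abs{\chi(F')}$ by Lemma \ref{intersect}. So Lemma \ref{short} applies whenever $\mathcal M\neq\emptyset$. A fixed homeomorphism changes lengths by a bounded factor, and we conclude that
\[ \ell(\bdy F)\le C_M\abs{\chi(F)}\quad\text{for every essential }F\subset M. \]

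Suppose $\chi(F)\ge-n$. Isotope $F$ so that $\bdy F$ is carried by one of the finitely many unions $\tau$ of standard tracks. By (T1) its weight vector has norm $O(n)$. By (T3) and Lemma \ref{normalize}, we may make $F$ normal in $\T_\tau$ without changing this vector. There are finitely many ways to select one quadrilateral type in each tetrahedron of $\T_\tau$. For each selection, Lemma \ref{isotropic} shows that the boundary vectors of the surfaces using only those types span an isotropic subspace of $W(\tau)$. By (T2) this subspace has dimension at most $d(\bdy M)$, so it contains $O(n^{d(\bdy M)})$ integer points of norm $O(n)$. Finally, each multicurve contains at most $d(\bdy M)$ distinct slopes.
\end{proof}

\begin{prop}\label{examples}
In each of the following, the manifold $M$ is simple and independent of $n$, and the estimate holds for some $c>0$ and all large $n$.
\begin{enumerate}
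\item[(i)] Every closed oriented surface $S$ without sphere components bounds a manifold $M$ in which the essential surfaces with $\chi\ge-n$ have at least $cn^{d(S)}$ distinct boundaries.
\item[(ii)] For each $g\ge1$, there is a manifold $M$ bounded by two surfaces $S_0,S_1$ of genus $g$ with $\sigma(M,S_0,n)\ge cn^{2d(S_0)}=cn^{d(\bdy M)}$.
\item[(iii)] For each even $g\geq2$, there is a manifold $M$ with connected boundary of genus $g$ and $\sigma(M,\bdy M,n)\ge cn^{3g-4}$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), choose disjoint, distinct slopes $\gamma_1,\dots,\gamma_{d(S)}$. Take a union of handlebodies bounded by $S$, with a simplicial triangulation in which $\bigcup\gamma_j$ is a full subcomplex. Attaching it to $S\times\{1\}$ gives a filling. The frontier of a small neighborhood of $\bigcup\gamma_j$ in the handlebodies consists of disjoint normal annuli $A_j$ with boundaries $2\gamma_j$. These boundaries meet each triangle at most once, so they are taut. Apply Theorem \ref{realize} to the unions of $k_j$ parallel copies of the $A_j$, with $\sum k_j$ at most a small multiple of $n$. Distinct vectors $(k_j)$ give distinct boundaries.

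For (ii) and (iii), let $\iota$ be a free, orientation-reversing involution of a surface $S$. Lift a metric and a geodesic triangulation from $S/\iota$, chosen as in the proof of Theorem \ref{universal}. Pairing each triangle $t$ with $\iota(t)$ gives a filling with no tetrahedra. If a simple closed geodesic $\gamma$ is disjoint from $\iota(\gamma)$, then $(\gamma\cup\iota(\gamma))\times[0,1]$ is a normal surface with taut boundary and size at most $C\ell(\gamma)$. In the manifold of Theorem \ref{realize}, every such $\gamma$ is therefore a boundary slope of a surface with $\abs\chi\le C\ell(\gamma)$.

For (ii), let $\iota$ exchange the components of $S=S_0\sqcup S_1$, and use every slope on $S_0$. For (iii), write $g=2h$, and let $S$ be the orientation cover of the connected sum of a projective plane and the orientable surface of genus $h$. A geodesic divides $S$ into two halves of genus $h$ that are exchanged by $\iota$. Use every nonperipheral slope in one half. In both cases the estimate follows from \eqref{count} and the statement after it, since $6h-4=3g-4$.
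\end{proof}

\section{Summary}
Theorem \ref{main} gives the exact order of the largest possible number of boundary slopes on a component of genus $g$. Theorem \ref{fixed} and Proposition \ref{examples}(i) give the best exponent for the number of boundary multicurves in a fixed manifold, for every topological type of boundary. Together they show that the manifolds $M_n$ of Theorem \ref{main}(ii) must vary with $n$, and that the constant in Theorem \ref{fixed} must depend on $M$. Counting the surfaces themselves is a different problem. It is treated by Dunfield, Garoufalidis and Rubinstein \cite{DGR} for closed surfaces in a fixed manifold, and by Lackenby and Tsvietkova \cite{LT}, whose bound depends on hyperbolic volume.

One exponent remains undetermined. For individual slopes in a fixed manifold with connected boundary of genus $g\ge2$, we have the upper bound $O(n^{3g-3})$ and, for even $g$, examples with at least $cn^{3g-4}$ slopes. We do not know the best exponent in this case. The surfaces in Proposition \ref{examples}(i) do not decide it, since they use only finitely many slopes. Our upper bounds also use both embeddedness and essentiality. We make no claim about upper bounds for the immersed surfaces of \cite{HWZ}, or for the compressible normal surfaces covered by \cite[Theorem 5.2]{BJR}.

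\end{document}
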